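\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\define}{\textbf}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\catS}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\opk}{\mathrm{op}K}
\newcommand{\ope}{\mathrm{op}E}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
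\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Homotopy $K$-theory and motivic cohomology are operational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fulton--MacPherson operational theory of the higher $K$-groups of coherent sheaves is Weibel's homotopy $K$-theory, and that the operational theory of Bloch's higher Chow groups is {\em cdh} motivic cohomology. The operators are ordinary homomorphisms of abelian groups, with no homotopy coherence assumed. Both results are bivariant, and they extend to every oriented motivic ring spectrum. They hold integrally in characteristic zero, and after inverting the characteristic otherwise.

In particular, we compute the graded operational $K$-theory proposed by Anderson and Payne, and answer their question about its degree zero part in the negative. For a quasi-projective scheme $X$ in characteristic zero, one group is enough: the operators on $G_j$ form the ring $KH_0(X)$ as soon as $j\geq\dim X$. This bound is sharp.
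\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A singular variety has well-behaved homology theories, such as its Chow groups and its Grothendieck group of coherent sheaves. To provide it with cohomology, Fulton and MacPherson defined a class by the way it acts \cite[\S8]{FM}. An \emph{operational class} for a morphism $X\to Y$ is a family of homomorphisms from the homology of $Y'$ to the homology of $X'=X\times_YY'$, one for each $Y'\to Y$, compatible with pushforward and pullback. Taking $X=Y$ gives the Chow cohomology ring $A^*(X)$ of \cite[Ch.~17]{Fu} and the operational $K$-theory ring $\opk^\circ(X)$ of Anderson and Payne \cite{AP}. See \cite{GK,AGP} for later developments.

These rings can be computed from resolutions of singularities \cite{Ki,AP}, but they lose information. They do not see line bundles of degree zero on a nodal cubic, and Totaro showed that $A^*(X)$ has no natural map to integral singular cohomology \cite{To}. Finer theories have been built by homotopical methods, notably Weibel's homotopy $K$-theory $KH_*(X)$ \cite{We} and the {\em cdh} motivic cohomology of Friedlander and Voevodsky \cite{FV}.

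Anderson and Payne began to compare the two approaches by constructing a map $KH_0(X)\to\opk^\circ(X)$. They also proposed a graded operational theory, acting on all the higher $K$-groups $G_j$ of coherent sheaves, and asked whether its degree zero part is $\opk^\circ$ \cite[Remark~4.9]{AP}. We show that it is not. Once the operators act on the higher groups, the operational construction produces exactly the homotopical theories.

Throughout, schemes are separated and of finite type over a perfect field $k$. \emph{If $k$ has characteristic $p>0$, then $p$ is inverted in all groups.} Let $\opk_i(X\to Y)$ be the group of families of homomorphisms
\[
 G_j(Y')\to G_{j+i}(X'),\qquad Y'\to Y,\quad j\in\ZZ,
\]
that commute with proper pushforward, with Gysin maps, and with exterior product by the coordinate $t\in K_1(\Gm)$. The last condition prevents one from rescaling each $G_j$ separately, and it is equivalent to compatibility with localization sequences. Precise definitions are in Section~\ref{s:def}. Write $KH_i(X\to Y)$ for bivariant homotopy $K$-theory \cite{De}. This is $KH_i(X)$ for the identity of $X$, and $G_i(X)$ when $Y$ is a point.

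\begin{theorem}\label{t:K}
For every morphism $X\to Y$ and every integer $i$, the natural map
\[
 KH_i(X\to Y)\to\opk_i(X\to Y)
\]
is an isomorphism. In particular, $\opk_*(X)\cong KH_*(X)$ as graded rings.
\end{theorem}

For quasi-projective schemes in characteristic zero, no condition linking different degrees is needed. It is enough to replace $G_0$ by one higher group in the definition of \cite{AP}.

\begin{theorem}\label{t:single}
Suppose $k$ has characteristic zero, and work in the category of quasi-projective schemes. Fix $X\to Y$ and integers $i$ and $j$, with $j\geq\dim Y$. Then $KH_i(X\to Y)$ maps isomorphically onto the group of families of homomorphisms $G_j(Y')\to G_{j+i}(X')$ that commute with proper pushforward and Gysin maps.
\end{theorem}

We deduce Theorem~\ref{t:K} from a general result. An oriented commutative motivic ring spectrum $E$ over $k$ defines Borel--Moore homology groups $E_{m,n}(X)$ and bivariant groups $E^{a,b}(X\to Y)$. Let $\ope^{a,b}(X\to Y)$ be the group of operators $E_{m,n}(Y')\to E_{m-a,n-b}(X')$ that commute with proper pushforward, Gysin maps, and exterior products by classes on smooth affine schemes.

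\begin{theorem}\label{t:main}
For every such $E$ and every morphism $X\to Y$, the natural map
\[
 E^{a,b}(X\to Y)\to\ope^{a,b}(X\to Y)
\]
is an isomorphism.
\end{theorem}

\noindent The spectra representing motivic and singular cohomology give the following.

\begin{corollary}\label{c:chow}
For any scheme $X$, the group of operators on higher Chow groups
\[
 CH_n(X',j)\to CH_{n-q}(X',j+i),\qquad X'\to X,\quad n,j\in\ZZ,
\]
is the motivic cohomology group $H^{2q-i}_{cdh}(X,\ZZ(q))$. If $k=\CC$, the ring of operators on the integral Borel--Moore homology of $X$-schemes is $H^*(X(\CC),\ZZ)$.
\end{corollary}

It follows that the graded operational rings are graded-commutative, and have long exact sequences for open covers and for abstract blowups. Over $\CC$, the operational ring of the higher Chow groups has a natural cycle map to integral cohomology, in contrast to $A^*(X)$. The theorems also characterize $KH$ and motivic cohomology: any cohomology theory that acts compatibly on the groups $G_j$, or on higher Chow groups, maps canonically to them.

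The main difficulty is that an operator is only assumed to commute with morphisms of schemes. We show that it commutes with every stable homotopy class of maps between smooth affine schemes over an affine base. For this we realize finite homotopy colimits as summands of smooth affine schemes, by iterating deformation to the normal cone. Duality then supplies a universal homology class, and the value of the operator on this class is the desired bivariant class.

The use of deformation spaces as smooth models of suspensions is due to Asok, Dubouloz, and {\O}stv{\ae}r \cite{ADO}, following \cite{ADF}. The recovery of an operator from its values on universal classes follows the pattern of the Kronecker duality theorems in \cite{FMSS,To,AP}, which require a K\"unneth formula special to linear varieties. Riou determined the operations on higher $K$-theory that come from maps of motivic spaces or spectra \cite{Ri}. Here such an origin has to be proved. We do not treat group actions.

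We end the introduction with three examples over $\CC$. The first two show that the map $\opk_0(X)\to\opk^\circ(X)$, which restricts an operator to $G_0$, is neither injective nor surjective.

\begin{example}\label{ex:node}
Let $C$ be a nodal plane cubic, with smooth locus $\Gm$, and let $a\neq b$ be smooth points. Put $\alpha=[\OO_a]-[\OO_b]=[\OO_C(a-b)]-1$. This class vanishes on the normalization, so it is zero in $\opk^\circ(C)$ by \cite[Lemma~5.2]{AP}. The zero and the pole of the coordinate $t$ both lie over the node, so $t$ extends to a class $\gamma\in G_1(C)$. The pushforward of $\alpha\cdot\gamma$ to a point is $a/b\in\CC^*$. Thus $\alpha$ acts nontrivially on $G_1(C)$.
\end{example}

\begin{example}
Let $S$ be the blowup of $\PP^2$ at $a$ and $b$, with exceptional curves $F_a$ and $F_b$. Let $X$ be the union of two copies of $S$ along the strict transform of $C$. Consider the classes $[\OO(F_a-F_b)]$ and $1$ on the two components. They agree in $\opk^\circ(C)$, so they come from a class in $\opk^\circ(X)$ by \cite[Proposition~5.4]{AP}. By Example~\ref{ex:node} they differ in $KH_0(C)$, so this class does not lift to $KH_0(X)=\opk_0(X)$.
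\end{example}

\begin{example}
Descent for the normalization of $C$ gives a class $x\in KH_{-1}(C)$ such that exterior product by $x$ is injective on $KH_*(T)$ for every scheme $T$. Choose a nonzero $\lambda\in K_d(\CC)$. Then $\lambda\times x\times\cdots\times x$ is a nonzero element of $KH_0(C^d)$. Its action on $G_j$ factors through $G_{j-d}$, so it vanishes for $j<d$. Hence the bound in Theorem~\ref{t:single} is sharp in every dimension.
\end{example}

\section{Background on motivic spectra}\label{s:back}

We use the six operations as developed in \cite{Ay,CD1}, and the associated bivariant theories as in \cite{De}. Let $\SH(Y)$ be the stable $\infty$-category of motivic spectra over $Y$, with the characteristic inverted if it is positive. Its unit is $\one$, its spheres are $S^{a,b}$, and all colimits are homotopy colimits. The structure map of a scheme $Y$ is written $\pi_Y\colon Y\to\Spec k$.

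\subsection{Objects attached to schemes}
For $g\colon Y'\to Y$, put
\[
 \br{Y'}=g_!\one,\qquad M(Y')=g_!g^!\one
\]
in $\SH(Y)$. We indicate the base by a subscript when necessary.

The object $\br{Y'}$ is contravariant for proper maps and covariant for open embeddings. It commutes with base change and takes fiber products over $Y$ to tensor products. A closed subscheme $Z\subseteq Y'$ with complement $U$ gives a triangle $\br U\to\br{Y'}\to\br Z$.

The functor $M$ is covariant for all morphisms. It takes abstract blowup squares to pushouts, and Zariski locally trivial affine space bundles to isomorphisms. For smooth $g\colon V\to Y$ we have $M(V)=\Sigma^\infty V_+=g_!\mathrm{Th}(T_{V/Y})$, and this commutes with base change. The objects $M(V)\otimes S^{a,b}$, for $V$ smooth, are compact generators. Tensor products and the functors $g_!$ preserve compact objects.

\subsection{Graded morphisms}
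A \define{graded morphism} $A\to B$ of degree $v\in\ZZ^2$ is a homotopy class of maps $A\to B\otimes S^v$. Graded morphisms are composed using fixed associative identifications $S^v\otimes S^w\cong S^{v+w}$ \cite{Du}. A \define{graded retract} is a retract in the resulting category. We write spheres on the right and let operators act on the left, so no signs appear in the commutation rules below.

\subsection{Duality}
Put $K_Y=\pi_Y^!\one$. We need the following theorem, proved in \cite{Ay} in characteristic zero, and in \cite[\S2.4]{BD} and \cite[\S\S3.1--3.2]{EK} in general: \emph{compact objects of $\SH(k)$ are dualizable, $K_Y$ is compact, and $\one\to\underline{\Hom}(K_Y,K_Y)$ is an isomorphism.} This is the only step in the proofs of Theorems~\ref{t:K} and \ref{t:main} that requires the characteristic to be inverted.

\begin{lemma}\label{l:dual}
For every $B\in\SH(k)$, the natural maps
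\[
 K_Y\otimes\pi_Y^*B\to\pi_Y^!B\quad\text{and}\quad
 \pi_Y^*B\to\underline{\Hom}(K_Y,K_Y\otimes\pi_Y^*B)
\]
are isomorphisms.
\end{lemma}

\begin{proof}
Both statements hold for $B=\one$, hence for dualizable $B$. The functors $\pi_Y^!$ and $\underline{\Hom}(K_Y,-)$ preserve colimits, because their left adjoints preserve compact objects. Every $B$ is a filtered colimit of compact objects.
\end{proof}

\subsection{Homology and bivariant classes}\label{ss:hom}
Let $E$ be an oriented commutative ring in the homotopy category of $\SH(k)$. Put $E_Y=\pi_Y^*E$ and $\omega_Y=\pi_Y^!E$. By Lemma~\ref{l:dual}, $\omega_Y$ is the free $E_Y$-module on $K_Y$. For $A\in\SH(Y)$, let $H(A)$ be the bigraded group of graded morphisms $A\to\omega_Y$. Define
\[
 E_{m,n}(Y)=\Hom(S^{m,n},\omega_Y),\qquad
 E^{a,b}(X\to Y)=\Hom(\br X,E_Y\otimes S^{a,b}).
\]
For a $Y$-scheme $Y'$, with $X'=X\times_YY'$, adjunction gives
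\[
 E_{**}(Y')=H(\br{Y'}),\qquad E_{**}(X')=H(\br X\otimes\br{Y'}).
\]
This defines proper pushforward and localization sequences. The product of $E$ defines exterior products $E_{**}(Y')\otimes E_{**}(Z)\to E_{**}(Y'\times Z)$.

For $V$ smooth over $Y$, the Thom isomorphism gives identifications
\begin{equation}\label{e:thom}
 E_{**}(V)=H(M(V)),\qquad E_{**}(X\times_YV)=H(\br X\otimes M(V)),
\end{equation}
with degrees shifted by the relative dimension. A morphism $h$ of smooth $Y$-schemes therefore has a \define{Gysin map} $h^!=M(h)^*$. Smooth pullback is a special case.

For $\xi\in H(A)$ and a graded morphism $\eta\colon B\to E$ over $k$, multiplication on the right gives a class $\xi\times\eta\in H(A\otimes\pi_Y^*B)$. When $A=M(V)$ and $B=M_k(Z)$, with $Z$ smooth, this is the exterior product under \eqref{e:thom}. Multiplication on the left by $\alpha\in E^{a,b}(X\to Y)$ gives maps
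\begin{equation}\label{e:act}
 H(A)\to H(\br X\otimes A),\qquad\xi\mapsto\alpha\cdot\xi.
\end{equation}
These are natural for graded morphisms, and they commute with exterior products and Thom isomorphisms.

\subsection{The main examples}
The spectrum $\KGL_Y$ represents homotopy $K$-theory \cite{Ci}, and we put $KH_i(X\to Y)=\KGL^{-i,0}(X\to Y)$. By \cite{Ji}, the spectrum $\pi_Y^!\KGL$ represents the $K$-theory of coherent sheaves. Thus $\KGL_{m,n}(Y)=G_{m-2n}(Y)$, compatibly with proper pushforward, Gysin maps, and the action of $K$-theory.

For the motivic Eilenberg--MacLane spectrum, $E^{a,b}(Y)=H^a_{cdh}(Y,\ZZ(b))$ and $E_{2n+j,n}(Y)=CH_n(Y,j)$ \cite[\S\S5, 8]{CD2}. We use the operations on higher Chow groups given by this identification. The Betti spectrum over $\CC$ gives singular cohomology and Borel--Moore homology, with periodic second index \cite{De}. Corollary~\ref{c:chow} is Theorem~\ref{t:main} for these two spectra.

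\subsection{Deformation spaces}
A \define{pair} $(W,V)$ over a scheme $S$ is a closed embedding $V\subseteq W$ of smooth $S$-schemes. Morphisms of pairs are arbitrary commutative squares. If $I$ is the ideal of $V$, the deformation space is
\[
 D(W,V)=\Spec_W\OO_W[t,\,t^{-1}I].
\]
It is functorial in the pair, affine over $W$, and smooth over $S\times\AA^1$. The locus $t\neq0$ is $W\times\Gm$, and the locus $t=0$ is the normal bundle of $V$.

\section{Operational bivariant theories}\label{s:def}

Fix a morphism $X\to Y$. We use the same symbol for a morphism of $Y$-schemes and for its base change to $X$.

\begin{definition}
An element of $\ope^{a,b}(X\to Y)$ is a family of homomorphisms
\[
 c\colon E_{m,n}(Y')\to E_{m-a,n-b}(X'),
\]
given for all $Y'\to Y$ and all $m,n$, with the following properties.
\begin{enumerate}
\item[(A1)] If $h$ is a proper morphism of $Y$-schemes, then $c\,h_*=h_*c$.
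\item[(A2)] If $Y'$ is a $Y$-scheme and $h$ is a morphism of smooth $Y'$-schemes, then $c\,h^!=h^!c$.
\item[(A3)] If $Z$ is a smooth affine $k$-scheme, then $c(\xi\times\eta)=c(\xi)\times\eta$ for all $\xi\in E_{**}(Y')$ and $\eta\in E_{**}(Z)$.
\end{enumerate}
\end{definition}

\begin{definition}
An element of $\opk_i(X\to Y)$ is a family of homomorphisms $c\colon G_j(Y')\to G_{j+i}(X')$, given for all $Y'\to Y$ and all $j$, satisfying (A1), (A2), and
\begin{enumerate}
\item[(A3$'$)] $c(\xi\times t)=c(\xi)\times t$, where $t\in K_1(\Gm)$ is the coordinate.
\end{enumerate}
\end{definition}

Axiom (A2) is weaker than its counterpart in \cite{AP}, which involves all flat morphisms and regular embeddings. Corollary~\ref{c:flat} shows that the stronger axiom follows.

Products, pushforwards, and pullbacks of operators are defined as in \cite[\S8]{FM}. By \S\ref{ss:hom}, the action \eqref{e:act} of a bivariant class satisfies the axioms. This gives the maps in Theorems~\ref{t:K} and \ref{t:main}, and they respect these three operations.

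Operators that are defined on all compact spectra are easy to classify.

\begin{lemma}\label{l:yoneda}
Let $c\colon H(A)\to H(\br X\otimes A)$ be homomorphisms of degree $(a,b)$, given for all compact $A\in\SH(Y)$ and natural for graded morphisms. Suppose $c(\xi\times\eta)=c(\xi)\times\eta$ for every morphism $\eta\colon B\to E$ of degree zero with $B$ compact. Then $c$ is multiplication by a unique class in $E^{a,b}(X\to Y)$.
\end{lemma}

\begin{proof}
Let $u\colon K_Y\to\omega_Y$ be induced by the unit of $E$. By Lemma~\ref{l:dual}, the map $\alpha\mapsto\alpha\cdot u$ is a bijection from $E^{**}(X\to Y)$ to $H(\br X\otimes K_Y)$. So there is a unique $\alpha$ with $c(u)=\alpha\cdot u$.

Let $\xi\colon A\to\omega_Y=K_Y\otimes E_Y$ be a graded morphism, with $A$ compact. Write $E$ as a filtered colimit of compact objects. Then $\xi=\phi^*(u\times\eta)$ for some $\eta\colon B\to E$ with $B$ compact, and some graded morphism $\phi\colon A\to K_Y\otimes\pi_Y^*B$. Hence
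\[
 c(\xi)=\phi^*(c(u)\times\eta)=\phi^*((\alpha\cdot u)\times\eta)=\alpha\cdot\xi.\qedhere
\]
\end{proof}

\section{Reduction to smooth affine test schemes}\label{s:reduce}

We first pass from affine schemes to smooth affine schemes.

\begin{lemma}\label{l:embed}
Let $W\to S$ be a morphism of affine schemes. There are a smooth affine $S$-scheme $V$ and a closed embedding $W\times\AA^r\to V$ over $S$ such that, for every $T\to S$, the composite of smooth pullback and pushforward
\[
 E_{**}(T\times_SW)\to E_{**}(T\times_SW\times\AA^r)\to E_{**}(T\times_SV)
\]
is injective.
\end{lemma}

\begin{proof}
Let $W$ be cut out in $\AA^n_S$ by $f_1,\dots,f_r$, and put
\[
 V=\{f_1w_1+\dots+f_rw_r=s(1-s)\}\subseteq\AA^n_S\times\AA^{r+1}.
\]
At a point where all the $f_i$ vanish we have $(1-2s)^2=1$, so $V$ is smooth over $\AA^n_S$. The closed subscheme $\{s=f_1=\dots=f_r=0\}$ is $W\times\AA^r$. Let $U$ be its complement.

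Over $W$, the scheme $U$ is $W\times\AA^r\times\{s=1\}$. Over the locus $f_i\neq0$ it is a trivial $\AA^r$-bundle. By localization, $M(U)\to\one$ is an isomorphism in $\SH(\AA^n_S)$, and it remains so after base change. Hence the pullback $E_{**}(\AA^n_T)\to E_{**}(T\times_SU)$ is bijective. It factors through $E_{**}(T\times_SV)$, so restriction from $T\times_SV$ to $T\times_SU$ is surjective in all degrees. The localization sequence shows that the pushforward in the statement is injective. The pullback is bijective by homotopy invariance.
\end{proof}

\begin{corollary}\label{c:affine}
Every element of $\ope^{**}(X\to Y)$ satisfies {\rm(A3)} for all affine schemes $Z$, smooth or not.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:embed} to $Z\to\Spec k$, and write $\epsilon$ for the resulting injections. They commute with $c$, by (A1) and (A2), and $\epsilon(\xi\times\eta)=\xi\times\epsilon(\eta)$. Therefore
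\[
 \epsilon\,c(\xi\times\eta)=c(\xi\times\epsilon\eta)=c(\xi)\times\epsilon\eta=\epsilon(c(\xi)\times\eta).\qedhere
\]
\end{proof}

For quasi-projective schemes, Jouanolou's affine bundles \cite{Jo} allow us to pass to affine schemes. The next lemma is a substitute that needs no vector bundles.

\begin{lemma}\label{l:transfer}
For any scheme $Y$, there are an affine scheme $Z$ over $Y$, a degree $v$, and a split epimorphism $\tau\colon\br Z\otimes S^v\to\one$ in $\SH(Y)$ with the following property. For every $T\to Y$, the induced injection
\[
 \tau^*\colon E_{**}(T)\to E_{**}(T\times_YZ)
\]
is exterior product by a fixed class on an affine scheme $B$, followed by pullback along the base change of a fixed smooth map $Z\to Y\times B$.
\end{lemma}

\noindent By Corollary~\ref{c:affine} and (A2), all operators commute with $\tau^*$.

\begin{proof}
Cover $Y$ by affine open sets $Y_1,\dots,Y_n$. Put
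\[
 O_i=(Y\times\Gm)\cup(Y_i\times\AA^1)\subseteq Y\times\AA^1,
\]
and let $O\subseteq Y\times\AA^n$ be the fiber product of the $O_i$ over $Y$. Let $B=\{t_1\cdots t_n=0\}\subseteq\AA^n$, and put $\Omega=O\cap(Y\times B)$.

We first construct $Z$. Choose closed embeddings $e_i\colon Y_i\to\AA^r$. Since $Y$ is separated, the graph $\Gamma_i$ of $e_i$ is closed in $Y\times\AA^r$. Let $D_i=D(Y\times\AA^r,\Gamma_i)$. It is affine over $Y$, and its fiber at $t_i=0$ is the affine scheme $Y_i\times\AA^r$. The map $D_i\to O_i$ is a $\mathbb G_a^r$-torsor. Indeed, if $x$ is the coordinate on $\AA^r$, it is trivialized by $x/t_i$ over $Y\times\Gm$ and by $(x-e_i)/t_i$ over $Y_i\times\AA^1$.

Let $Z$ be the preimage of $\Omega$ in $D_1\times_Y\dots\times_YD_n$. It is the union of the closed subschemes $\{t_i=0\}$, each of which is affine. So $Z$ is affine, by Chevalley's theorem. Since $Z\to\Omega$ is a torsor under a vector group, its relative tangent bundle is trivial, and pullback along it is induced by a graded isomorphism $\br Z\cong\br\Omega$.

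Now put $G=\br{Y\times\Gm}$. The map $\br{Y\times\AA^1}\to\one$ given by the zero section is the Euler class of a trivial line bundle, so it vanishes. Hence the graded connecting map $\gamma\colon\one\to G$ has a retraction $\rho$, which we choose over $k$. Define $\tau$ as the graded composite
\[
 \br Z\cong\br\Omega\to\br{Y\times B}\xrightarrow{\partial}G^{\otimes n}\xrightarrow{\rho^{\otimes n}}\one,
\]
where $\partial$ is the connecting map for $B\subseteq\AA^n$. The last two maps are defined over $k$ and determine a class in $E_{**}(B)$. So $\tau^*$ has the stated form.

It remains to split $\tau$. The composite $\br\Omega\to G^{\otimes n}$ is the connecting map for $\Omega\subseteq O$. It suffices to lift $\gamma^{\otimes n}$ through it, that is, to show that the image of $\gamma^{\otimes n}$ in $\br O=\bigotimes\br{O_i}$ is zero. Let $\gamma_i$ be the image of $\gamma$ in $\br{O_i}$. Over $Y_i$ the scheme $O_i$ is the whole affine line, so $\gamma_i$ vanishes there. It therefore factors through $\one\to\br{Y\smallsetminus Y_i}$. Then $\bigotimes\gamma_i$ factors through $\bigotimes\br{Y\smallsetminus Y_i}=\br{\emptyset}=0$.
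\end{proof}

\section{Smooth models for homotopy colimits}\label{s:models}

The inclusion $V\times\AA^1=D(V,V)\subseteq D(W,V)$ gives a commutative square
\begin{equation}\label{e:square}
\begin{CD}
 V\times\Gm @>>> V\times\AA^1\\
 @VVV @VVV\\
 W\times\Gm @>>> D(W,V),
\end{CD}
\end{equation}
which is functorial in the pair. The following lemma is a relative form of the computation in \cite{ADO}.

\begin{lemma}\label{l:def}
For any pair over $S$, the functor $M_S$ takes \eqref{e:square} to a pushout.
\end{lemma}

\begin{proof}
Both horizontal maps are complements of smooth divisors $\{t=0\}$. The right vertical map is transverse to these divisors, and it restricts on them to the zero section $V\to\nu$ of the normal bundle. By homotopy purity \cite[\S3, Theorem~2.23]{MV}, the map on horizontal cofibers is $M(V)\otimes S^{2,1}\to M(\nu)\otimes S^{2,1}$. This is an isomorphism.
\end{proof}

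We will apply the next construction in two settings. Let $S$ be an affine scheme and $P$ a smooth affine $S$-scheme. Let $\catS$ be the category of affine $P$-schemes that are smooth over $S$. Call a functor $N\colon\catS\to\SH(P)$ \define{admissible} if it preserves finite coproducts, takes the squares \eqref{e:square} to pushouts, and satisfies
\[
 N(V\times Z)\simeq N(V)\otimes\pi_P^*M_k(Z),
\]
naturally in $V$ and in the smooth affine $k$-scheme $Z$. The main example has $P=S$ and $N=M$. The other appears in Section~\ref{s:single}.

The point $1\in\Gm$ gives a splitting $M(\Gm)=\one\oplus S^{1,1}$. For admissible $N$, it splits the span with pushout $N(D(W,V))$ into the direct sum of
\[
 N(W)\leftarrow N(V)\xrightarrow{=}N(V)\quad\text{and}\quad
 N(W)\otimes S^{1,1}\leftarrow N(V)\otimes S^{1,1}\to0.
\]
We obtain an equivalence of functors on pairs in $\catS$,
\begin{equation}\label{e:split}
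 N(D(W,V))\simeq N(W)\oplus\big(N(W)/N(V)\big)\otimes S^{1,1},
\end{equation}
whose first projection is induced by $D(W,V)\to W$.

For instance, let
\[
 Q=D(\AA^1,\{0,1\})=\{tu=x(1-x)\},
\]
with base point $(x,t,u)=(0,1,0)$. This quadric is an $\AA^1$-bundle over $\PP^1$, and \eqref{e:split} gives $M(Q)=\one\oplus S^{2,1}$. Write
\[
 s_G\colon S^{1,1}\to M(\Gm),\qquad s_Q\colon S^{2,1}\to M(Q)
\]
for the inclusions of the second summands, and $\sigma_G$, $\sigma_Q$ for the projections onto them. In each case $1-s\sigma$ is induced by the constant map to the base point.

A \define{cube} in $\catS$ is a diagram $(W_I)$ indexed by the subsets of a finite set, with maps $W_I\to W_J$ for $J\subseteq I$. A \define{punctured cube} is such a diagram indexed by the nonempty subsets. The total cofiber $\Tot N(W)$ is the cofiber of $\colim_{I\neq\emptyset}N(W_I)\to N(W_\emptyset)$. It can be computed by taking cofibers in one direction at a time.

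\begin{proposition}\label{p:model}
Let $N$ be admissible, let $L$ be a punctured cube in $\catS$ on the set $\{0,\dots,n\}$, and put $C=\colim N(L_I)$. There are $R\in\catS$ and a split monomorphism
\[
 \iota\colon C\otimes S^{n+2,n+1}\to N(R).
\]
If $P=S$ and $N=M$, there is also a morphism $\rho\colon L_{\{0\}}\times Q\times\Gm^n\to R$ such that the restriction of $\iota$ to $M(L_{\{0\}})\otimes S^{n+2,n+1}$ is
\[
 M(\rho)\circ(1\otimes s_Q\otimes s_G^{\otimes n}).
\]
\end{proposition}

\begin{proof}
We first describe a step that lowers the dimension of a cube $W$ by one. Choose a direction, and regard $W$ as a morphism of smaller cubes $W'\to W''$. Choose closed embeddings $W'_J\to\AA^{r_J}$. Let $A_J=\prod_{J'\subseteq J}\AA^{r_{J'}}$, with the projections as transition maps. The maps $W'_J\to W''_J\times A_J$ are closed embeddings, compatible as $J$ varies. Thus
\[
 D_J=D(W''_J\times A_J,\,W'_J)
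\]
is a cube in $\catS$. Since $N(W''_J\times A_J)\simeq N(W''_J)$, the equivalence of functors \eqref{e:split} gives a split monomorphism
\begin{equation}\label{e:step}
 \Tot N(W)\otimes S^{1,1}\to\Tot N(D).
\end{equation}
On $N(W_\emptyset)\otimes S^{1,1}$, it is $1\otimes s_G$ followed by the map induced by
\begin{equation}\label{e:vertex}
 W_\emptyset\times\Gm=W_\emptyset\times\{0\}\times\Gm\subseteq D_\emptyset.
\end{equation}

Now define a cube by $W_I=L_I\sqcup P$ for $I\neq\emptyset$, and $W_\emptyset=P$. Its total cofiber is the cofiber of $C\oplus N(P)\to N(P)$, which is $C\otimes S^{1,0}$. Apply the step $n+1$ times, beginning with direction $0$. The result is a single scheme $R$, and the maps \eqref{e:step} compose to give $\iota$.

For the last assertion, write $V=L_{\{0\}}$. After the first step, the terminal vertex is $D_\emptyset=D(\AA^r_S,V\sqcup S)$. Let $e$ and $e_0$ be the embeddings of $V$ and $S$ in $\AA^r_S$. The formula $(v,x)\mapsto x\,e(v)+(1-x)e_0$ defines a morphism of pairs over $S$,
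\[
 (V\times\AA^1,\,V\times\{0,1\})\to(\AA^r_S,\,V\sqcup S),
\]
and hence a morphism $V\times Q\to D_\emptyset$. Canceling the summands $M(V\times\{0\})$ and $M(S)$ identifies the cofibers of both pairs with $M(V)\otimes S^{1,0}$, and the induced map with the identity. The map from the second cofiber to $\Tot M(W)$ is the suspension of $M(V)\to C$. By naturality of \eqref{e:split}, the first map \eqref{e:step} therefore restricts to
\[
 M(V)\otimes S^{2,1}\xrightarrow{1\otimes s_Q}M(V\times Q)\to M(D_\emptyset)\to\Tot M(D).
\]
Each later step contributes a factor $s_G$ and a morphism \eqref{e:vertex}. Composing these morphisms gives $\rho$.
\end{proof}

\section{Operators and stable maps}\label{s:stable}

In this section $S$ is an affine scheme, and $\catS$ is the category of smooth affine $S$-schemes. Extend $M$ by colimits to presheaves of spaces on $\catS$. Since every smooth scheme is covered by affines, this extension sends the restriction of a motivic space $\LL$ to $\Sigma^\infty\LL_+$.

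\begin{lemma}\label{l:cells}
Let $\LL$ be a presheaf of spaces on $\catS$. Then $M(\LL)$ is a filtered colimit of objects $\colim M(L_I)$, with $L$ a punctured cube in $\catS$. Given finitely many maps $V_\lambda\to\LL$ with $V_\lambda\in\catS$, we may arrange that they are induced by compatible morphisms of schemes $V_\lambda\to L_{\{0\}}$.
\end{lemma}

\begin{proof}
Represent $\LL$ by a cell complex in the projective model structure on simplicial presheaves, with cells $V\times\Delta^m$. The given maps are represented by $0$-simplices. The complex is the filtered union of the finite subcomplexes that contain them.

Each term of a finite subcomplex is a finite coproduct of representable presheaves. Replacing these coproducts by disjoint unions does not change the value of $M$, and gives a simplicial object $L_\bullet$ of $\catS$. Its realization is the colimit over $n$ of its colimits over $\Delta_{\leq n}^{\mathrm{op}}$. By \cite[Lemma~1.2.4.17]{Lu}, the $n$th of these is the colimit of the punctured cube $I\mapsto L_{|I|-1}$ on $\{0,\dots,n\}$.
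\end{proof}

\begin{corollary}\label{c:retract}
Every compact object of $\SH(S)$ is a graded retract of $M(R)$, for some $R\in\catS$.
\end{corollary}

\begin{proof}
Any spectrum $A$ is a sequential colimit of objects $\Sigma^\infty\LL_m\otimes S^{-2m,-m}$, with $\LL_m$ a pointed motivic space. If $A$ is compact, it is therefore a graded retract of some $M(\LL_m)$. By Lemma~\ref{l:cells} and compactness, it is a graded retract of some $\colim M(L_I)$. Apply Proposition~\ref{p:model}.
\end{proof}

\begin{proposition}\label{p:natural}
Let $F$ and $F'$ be additive contravariant functors on the category of graded morphisms in $\SH(S)$. Suppose given homomorphisms $c\colon F(M(V))\to F'(M(V))$, for $V\in\catS$, that commute with the morphisms of $\catS$ and with the graded morphisms
\[
 1\otimes\sigma_G\colon M(V\times\Gm)\to M(V),\qquad
 1\otimes\sigma_Q\colon M(V\times Q)\to M(V).
\]
Then $c$ commutes with every graded morphism $M(V)\to M(W)$, for $V,W\in\catS$.
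\end{proposition}

\begin{proof}
Call a graded morphism \emph{good} if $c$ commutes with it. Good morphisms are closed under composition and linear combinations. They also satisfy two cancellation rules.
\begin{enumerate}
\item If $\epsilon$ is a good split epimorphism and $\phi\epsilon$ is good, then $\phi$ is good, because $\epsilon^*$ is injective.
\item If $\mu$ is a good split monomorphism and $\mu\phi$ is good, then $\phi$ is good, because $\mu^*$ is surjective.
\end{enumerate}
Since $1-s\sigma$ is induced by a morphism of schemes, the first rule shows that $1\otimes s_G$ and $1\otimes s_Q$ are good.

Let $\phi\colon M(V)\to M(W)$ be a graded morphism. The degrees $(1,1)$ and $(2,1)$ generate $\ZZ^2$. Precomposing with maps $1\otimes\sigma$, postcomposing with maps $1\otimes s$, and using the two rules, we may assume that $\phi$ has degree zero. In positive characteristic we may also clear denominators.

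By compactness \cite[Theorem~5.2]{Vo}, there is an $m\geq1$ such that the $m$-fold $Q$-suspension of $\phi$ comes from an unstable map
\[
 V_+\wedge Q^{\wedge m}\to\LL,
\]
where $\LL$ is the motivic localization of $W_+\wedge Q^{\wedge m}$. This gives a map $a\colon V\times Q^m\to\LL$. Let $q\colon W\times Q^m\to\LL$ be the quotient map. Writing $s$ for $1\otimes s_Q^{\otimes m}$, we have
\begin{equation}\label{e:relation}
 M(a)\circ s=M(q)\circ s\circ\phi.
\end{equation}
Indeed, $M(\LL)=\one\oplus M(W)\otimes S^{2m,m}$, and both sides have components $(0,\phi)$. The same description shows that $M(q)\circ s$ is a split monomorphism.

Apply Lemma~\ref{l:cells} to $a$ and $q$. Since $M(V)$ is compact, there is a punctured cube $L$ such that $a$ and $q$ are given by morphisms of schemes to $L_{\{0\}}$, and \eqref{e:relation} already holds in $C=\colim M(L_I)$. The map $M(q)\circ s\colon M(W)\to C$ is a split monomorphism, because its composite to $M(\LL)$ is one.

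Let $\iota\colon C\to M(R)$ be the graded split monomorphism of Proposition~\ref{p:model}. Its restriction to $M(L_{\{0\}})$ is good, by the formula in that proposition. So $\mu=\iota\circ M(q)\circ s$ is a good split monomorphism, and $\mu\phi=\iota\circ M(a)\circ s$ is good. By the second rule, $\phi$ is good.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $c\in\ope^{a,b}(X\to Y)$. We must show that $c$ is multiplication by a unique bivariant class.

\emph{Suppose first that $Y$ is affine.} Take $S=Y$. By \eqref{e:thom}, $c$ gives maps
\[
 H(M(V))\to H(\br X\otimes M(V)),\qquad V\in\catS.
\]
They commute with the morphisms of $\catS$, by (A2). Pullback along $1\otimes\sigma_G$ or $1\otimes\sigma_Q$ is exterior product by a class on $\Gm$ or $Q$, so it commutes with $c$ by (A3). By Proposition~\ref{p:natural}, $c$ commutes with all graded morphisms between the objects $M(V)$.

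By Corollary~\ref{c:retract}, $c$ extends uniquely to a natural transformation on compact objects: if $\epsilon\mu=1$ exhibits $A$ as a graded retract of $M(V)$, use $\mu^*c\,\epsilon^*$ on $H(A)$. The extension satisfies $c(\xi\times\eta)=c(\xi)\times\eta$ for $\xi\in H(A)$ and $\eta\colon B\to E$ with $B$ compact. To see this, write $B$ as a graded retract of $M_k(Z)$, using Corollary~\ref{c:retract} over $k$. After the injective pullback to $M(V\times Z)$, the identity becomes (A3).

Lemma~\ref{l:yoneda} now gives a unique $\alpha\in E^{a,b}(X\to Y)$ that agrees with $c$ on smooth affine $Y$-schemes. The operator $c-\alpha$ commutes with the injections of Lemma~\ref{l:embed}, so it vanishes on all affine $Y$-schemes. For an arbitrary $Y$-scheme $Y'$, apply Lemma~\ref{l:transfer} to $Y'$. Since $\tau^*$ is injective on $E_{**}(X')$ and commutes with $c-\alpha$, this operator vanishes on $E_{**}(Y')$.

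\emph{Now let $Y$ be arbitrary.} Take $Z\to Y$ as in Lemma~\ref{l:transfer}, put $J=\br Z\otimes S^v$, and let $s\colon\one\to J$ be a section of $\tau$. By the affine case, the restriction of $c$ to $Z$-schemes is multiplication by a class $\beta\in E^{a,b}(X\times_YZ\to Z)$.

For $A\in\SH(Y)$, the projection formula identifies $H(A\otimes J)$ with $H(A|_Z\otimes S^v)$, computed over $Z$. So we can form the composite
\[
 H(A)\xrightarrow{\tau^*}H(A\otimes J)\xrightarrow{\beta}H(\br X\otimes A\otimes J)\xrightarrow{s^*}H(\br X\otimes A).
\]
Each arrow is natural for graded morphisms and commutes with exterior products. By Lemma~\ref{l:yoneda}, on compact objects the composite is multiplication by a class $\alpha$. For $A=\br{Y'}$ the composite is $s^*c\,\tau^*=s^*\tau^*c=c$. Thus $c=\alpha$.

For uniqueness, suppose a class $\alpha$ acts by zero on all $Y$-schemes. Then $\alpha|_Z=0$ by the affine case. Hence $\tau^*(\alpha\cdot\xi)=\alpha|_Z\cdot\tau^*\xi=0$ for every $A$ and every $\xi\in H(A)$. Since $\tau^*$ is injective, Lemma~\ref{l:yoneda} gives $\alpha=0$.
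\end{proof}

\section{Graded operational $K$-theory}\label{s:K}

To prove Theorem~\ref{t:K}, we show that an operator that commutes with the single class $t$ commutes with all of higher $K$-theory.

\begin{lemma}\label{l:bundles}
Fix $j$, and let $c\colon G_j(Y')\to G_{j+i}(X')$ be a family satisfying {\rm(A1)} and {\rm(A2)}. Then $c$ commutes with multiplication by $K_0(Y')$ for affine $Y'$, and with exterior product by $K_0(Z)$ for smooth affine $Z$.
\end{lemma}

\begin{proof}
Let $\mathrm{Gr}$ be a finite disjoint union of Grassmannians. The group $K_0(\mathrm{Gr})$ is generated by classes $\eta=h_*[\OO_B]$, where $B$ is a smooth projective resolution of a Schubert variety. Since $\xi\times\eta=(1\times h)_*\mathrm{pr}^!\xi$, exterior product by $\eta$ commutes with $c$.

For $\phi\colon Y'\to\mathrm{Gr}$, the graph $\Gamma$ is a section of the smooth map $Y'\times\mathrm{Gr}\to Y'$, and $\xi\cdot\phi^*\eta=\Gamma^!(\xi\times\eta)$. So $c$ commutes with multiplication by any globally generated vector bundle. Both assertions follow.
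\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:K}]
By Bott periodicity, an element $c\in\opk_i(X\to Y)$ gives an operator on the groups $\KGL_{m,n}$. By Theorem~\ref{t:main}, it suffices to check that this operator satisfies (A3).

Fix $Y'\to Y$, and consider the functors
\[
 F(B)=H(\br{Y'}_k\otimes B),\qquad F'(B)=H(\br{X'}_k\otimes B)
\]
on $\SH(k)$. For $B=M_k(Z)$ with $Z$ smooth and affine, their values are the $G$-groups of $Y'\times Z$ and $X'\times Z$. By (A2), $c$ is natural in $Z$. Pullback along $1\otimes\sigma_G$ is exterior product by $\pm t$, and pullback along $1\otimes\sigma_Q$ is exterior product by an element of $K_0(Q)$. These commute with $c$, by (A3$'$) and Lemma~\ref{l:bundles}. So Proposition~\ref{p:natural} applies, with $S=\Spec k$.

Let $\eta\colon M_k(Z)\to\KGL$ be any graded morphism. The spectrum $\KGL$ is a sequential colimit of the objects $\Sigma^\infty(\ZZ\times\mathrm{Gr}_\infty)\otimes S^{-2m,-m}$ \cite[\S6.2]{Vo}. By compactness, $\eta=\eta_0\circ\psi$, where $\psi\colon M_k(Z)\to M_k(Z_0)$ is a graded morphism, $Z_0$ is a finite disjoint union of Grassmannians, and $\eta_0\in\KGL^{2m,m}(Z_0)=K_0(Z_0)$. We may replace $Z_0$ by an affine bundle over it with affine total space. Then
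\[
 c(\xi\times\eta)=c\,\psi^*(\xi\times\eta_0)=\psi^*(c(\xi)\times\eta_0)=c(\xi)\times\eta,
\]
by Proposition~\ref{p:natural} and Lemma~\ref{l:bundles}.
\end{proof}

\begin{corollary}\label{c:flat}
Elements of $\opk_i(X\to Y)$ commute with all flat pullbacks, and with refined Gysin maps for all regular embeddings.
\end{corollary}

\begin{proof}
Let $h\colon Z''\to Z'$ be flat or a regular embedding. The pullbacks along the derived base changes of $h$ satisfy (A1), (A2), and (A3$'$), by the base change and projection formulas in $G$-theory \cite{Kh}. By Theorem~\ref{t:K}, they are given by a class in $KH_0(Z''\to Z')$. Since $\KGL$ is commutative, the action of this class commutes with that of any other bivariant class.
\end{proof}

In particular, restriction to $G_0$ defines the map $\opk_0\to\opk^\circ$ used in the introduction.

\begin{remark}
Axiom (A3$'$) can be replaced by compatibility with the connecting maps of localization sequences, normalized to be the pullbacks along the graded morphisms $\br Z\to\br U$. Bivariant classes commute with these maps. Conversely, $\xi\times t$ is the unique class on $Y'\times\Gm$ that restricts to zero at $t=1$ and has boundary $\xi\times\partial t$ at $t=0$, where $\partial t=\pm1$. So this compatibility and (A2) imply (A3$'$).
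\end{remark}

\section{Operators in a single degree}\label{s:single}

In this section $k$ has characteristic zero and all schemes are quasi-projective. The proof of Proposition~\ref{p:natural} passes through groups of unbounded degree, so Theorem~\ref{t:single} needs a different argument. We find a universal class in $G_j$ itself, from which all other classes are obtained using vector bundles.

Let $\Delta$ be a simple normal crossings divisor in a smooth scheme $W$. We call $W\sqcup_\Delta W$ a \define{double}. Folding gives a finite map from the double to $W$.

\begin{lemma}\label{l:double}
If $T=W\sqcup_\Delta W$ is an affine double, then $K_0(T)\to KH_0(T)$ is an isomorphism.
\end{lemma}

\begin{proof}
Unions of coordinate hyperplanes are $K_1$-regular \cite{DW}. For affine schemes, $K_1$-regularity is Zariski local and passes to \'etale extensions \cite{vdK}. So $\Delta$ is $K_1$-regular, and $K_m(\Delta)=KH_m(\Delta)$ for $m\leq1$ \cite{We}. Now compare Milnor's exact sequence
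\[
 K_1(W)^{\oplus2}\to K_1(\Delta)\to K_0(T)\to K_0(W)^{\oplus2}\to K_0(\Delta)
\]
with the corresponding sequence for $KH$, and apply the five lemma.
\end{proof}

\begin{proposition}\label{p:universal}
Let $e\colon Y\to P$ be a closed embedding in an affine space, and let $j\geq\dim Y$. There are a double $Z$ and a projective morphism $Z\to P$, factoring through the fold map, such that $e_*\omega_Y$ is a $\KGL$-linear retract of $\br Z_P\otimes\KGL_P\otimes S^{j,0}$.
\end{proposition}

\begin{proof}
For a morphism $g\colon V\to P$, with graph $\Gamma\subseteq V\times P$, define
\[
 N(V)=M_P(V\times P)/M_P(V\times P\smallsetminus\Gamma).
\]
This is a functor on $P$-schemes. It takes abstract blowup squares to pushouts and affine bundles to isomorphisms. Since $P$ is smooth, $\mathrm{pr}_P^!\one\cong\mathrm{pr}_V^*K_V$, so localization gives
\[
 N(V)\cong g_!K_V.
\]

The restriction of $N$ to affine $P$-schemes that are smooth over $S=\Spec k$ is admissible. The only point to check concerns the square \eqref{e:square}. Formation of $D(W,V)$ commutes with restriction to open subsets of $W$. So we may apply Lemma~\ref{l:def} over $P$, both to the pair $(W\times P,V\times P)$ and to its restriction to the complement of the graph, and then take cofibers.

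Choose a cubical hyperresolution of $Y$ by projective morphisms, indexed by the nonempty subsets of $\{0,\dots,\dim Y\}$ \cite[Exp.~I, Th\'eor\`eme~2.15]{GNPP}. Add empty schemes to obtain a punctured cube $(Y_I)$ on $\{0,\dots,j\}$. Since a hyperresolution is built from abstract blowup squares, $N(Y)=\colim N(Y_I)$.

For each $J$, choose an affine bundle over $Y_J$ with affine total space \cite{Jo}. Let $L_I$ be the fiber product over $Y_I$ of the pullbacks of these bundles, for $\emptyset\neq J\subseteq I$. Then $L$ is a punctured cube of smooth affine schemes over $P$, with $\colim N(L_I)=N(Y)$. By Proposition~\ref{p:model}, $e_*K_Y\otimes S^{j+2,j+1}$ is a retract of $N(R)$, for some affine $P$-scheme $R$ that is smooth over $k$.

Tensor with $\KGL_P$. The object $K_R$ is a Thom spectrum, and $S^{j+2,j+1}=S^{2j+2,j+1}\otimes S^{-j,0}$. So the Thom isomorphism and Bott periodicity show that $e_*\omega_Y$ is a linear retract of $\br R\otimes\KGL_P\otimes S^{j,0}$.

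Finally, embed $R$ as the complement of a simple normal crossings divisor in a smooth scheme $\bar R$ projective over $P$. Let $Z$ be the double of $\bar R$. The triangle $\br R\to\br Z\to\br{\bar R}$ is split by the fold map, so $\br R$ is a retract of $\br Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:single}]
Let $c$ be a family satisfying (A1) and (A2) for $f\colon X\to Y$. Pullback along an affine bundle commutes with $c$, and is an isomorphism on $G$-theory and on bivariant $KH$-theory. By \cite{Jo}, we may therefore assume that $Y$ is affine, and it suffices to compare operators on affine $Y$-schemes.

Choose $e\colon Y\to P$ and $Z\to P$ as in Proposition~\ref{p:universal}. For a $P$-scheme $T$, write $Y_T=Y\times_PT$ and $X_T=X\times_PT$. By Lemma~\ref{l:embed}, applied with $S=P$, an operator is determined by its values on the schemes $Y_V$, for $V$ smooth and affine over $P$.

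Put $F=e_*\omega_Y$ and $F'=e_*f_*\omega_X$. Elements of $G_m(Y_Z)$ and $G_m(X_Z)$ are the same as $\KGL$-linear maps from $\br Z\otimes\KGL_P\otimes S^{m,0}$ to $F$ and to $F'$. By the proposition, there is a class $u\in G_j(Y_Z)$ that has a linear section $s$. Consider the linear graded morphism
\[
 \theta=c(u)\circ s\colon F\to F'.
\]
Since $F$ is the free module on $e_*K_Y$, linear graded morphisms $F\to F'$ correspond by adjunction to elements of $H(\br X\otimes K_Y)$. By Lemma~\ref{l:dual}, $\theta$ is multiplication by a unique class $\alpha\in KH_i(X\to Y)$.

Let $V$ be smooth and affine over $P$, and let $\xi\in G_j(Y_V)$. Regard $\xi$ as a map $M_P(V)\otimes S^{j,0}\to F$. Put $T=Z\times_PV$, with its smooth projection $g\colon T\to Z$ and its proper projection $h\colon T\to V$. By proper base change, $\eta=s\circ\xi$ is an element of
\[
 \Hom(M_P(V),\br Z\otimes\KGL_P)=KH_0(T).
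\]
For a class $w$ in $G_*(Y_Z)$ or $G_*(X_Z)$, the definitions of product and pushforward give
\begin{equation}\label{e:slant}
 w\circ\eta=h_*(g^!w\cdot\eta).
\end{equation}

The scheme $T$ is the double of $\bar R\times_PV$. Choose an affine bundle over $\bar R\times_PV$ with affine total space, and pull it back along the fold map. We get an affine bundle $\tilde T\to T$ whose total space is an affine double. By Lemma~\ref{l:double}, the pullback of $\eta$ comes from $K_0(\tilde T)$. By Lemma~\ref{l:bundles}, $c$ commutes with multiplication by $\eta$ on $G_j(Y_{\tilde T})$, and hence on $G_j(Y_T)$. So $c$ commutes with all three operations in \eqref{e:slant}. Since $\xi=u\circ\eta$, we find
\[
 c(\xi)=c(u)\circ\eta=\theta\circ\xi=\alpha\cdot\xi.
\]
This proves surjectivity.

If a class $\alpha$ acts by zero on $G_j$, then $\alpha\cdot u=0$. Composing with $s$ shows that multiplication by $\alpha$ is the zero map $F\to F'$, so $\alpha=0$.
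\end{proof}

\end{document}
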